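\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=6.35in,textheight=8.8in,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\len}{\ell}

\title[A length count for small Cohen--Macaulay modules]
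{A short proof of the local cohomology obstruction to small
Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be the completed section ring of an ample globally generated
divisor $H$ on a smooth connected complex projective surface $Y$.
We prove that
$\dim_\C H^2_\mm(M)\geq\frac18(K_Y^2-8\chi(\OO_Y)-H^2)\rk M$
for all finite reflexive $R$-modules $M$. For $K_Y\equiv4H$ this is
Chen's obstruction to small Cohen--Macaulay modules; here no condition
on $K_Y$ is needed. The proof works with filtrations of $M$ and uses no
resolution of the cone. A count of lengths shows that the Euler
characteristic of the associated graded sheaf is at least
$-\dim_\C H^2_\mm(M)$. The theorem follows by applying Bogomolov's
inequality to a filtration for which this Euler characteristic is
smallest.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}\label{sec:introduction}

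A nonzero finitely generated module over a Noetherian local ring is a
\emph{small}, or \emph{maximal}, \emph{Cohen--Macaulay module} if its
depth equals the dimension of the ring. Hochster conjectured that
complete local domains always have such modules.

Anghel \cite{An} proved that the section ring of a polarized surface
$(Y,H)$ has no graded module of this kind when the degree $d=H^2$ is
smaller than the signature $\sigma=K_Y^2-8\chi(\OO_Y)$. Modules over
the completion carry no grading, so the conjecture requires a further
argument. Chen \cite[Main claim 1.1]{Chen} gave one for $K_Y\equiv4H$,
in the form of a lower bound for second local cohomology. He extends a
module to a resolution of the cone, modifies the extension, and then
shows that enough first cohomology of the exceptional surface survives
on the punctured spectrum. We replace the resolution and the
cohomological estimates on it by a count of lengths. The hypothesis on
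$K_Y$ then becomes unnecessary.

\begin{theorem}\label{thm:main}
Let $H$ be an ample globally generated divisor on a smooth connected
complex projective surface $Y$. Write
\[
 B=\bigoplus_{n\geq0}H^0(Y,\OO_Y(nH)),\qquad \bb=B_{>0},\qquad
 R=\widehat{B_\bb},\qquad \mm=\bb R,
\]
and
\[
 c(Y,H)=\frac{\sigma-d}{8}=\frac{K_Y^2-H^2}{8}-\chi(\OO_Y).
\]
The ring $R$ is a complete normal local domain of dimension three.
If $M$ is a nonzero finitely generated reflexive $R$-module, then
$H^2_\mm(M)$ is of finite length and
\begin{equation}\label{eq:main}
 \dim_\C H^2_\mm(M)\ \geq\ c(Y,H)\rk_RM.
\end{equation}
If $c(Y,H)>0$, then $R$ has no small Cohen--Macaulay module.
\end{theorem}

When $K_Y\equiv4H$, the constant equals $\frac{15}{8}H^2-\chi(\OO_Y)$,
so Theorem~\ref{thm:main} contains all of \cite[Main claim 1.1]{Chen}.
The proof occupies Sections~\ref{sec:cone}--\ref{sec:proof}.
The case $n=6$ of the following application is the example treated in
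\cite{Chen}, with coefficient $99$.

\begin{corollary}\label{cor:example}
Let $(Y,H)$ be the six-line Hirzebruch--Kummer surface of exponent
$n\geq6$, polarized as in Section~\ref{sec:example}. Then
\[
 \dim_\C H^2_\mm(M)\geq\frac{n^3(n^2-25)}{24}\rk_RM
\]
for all finite reflexive $R$-modules $M$, and $R$ has no small
Cohen--Macaulay module.
\end{corollary}

\begin{remark}[Other proofs and their ranges]\label{rem:earlier}
Anghel and Chindea \cite[Theorem 1.2]{AC1} extend Chen's method to
prove \eqref{eq:main} when $K_Y\cdot H<5d$. A manuscript of OpenAI
\cite{OAI}, presented in \cite[Section 8]{Survey}, excludes small
Cohen--Macaulay modules when $\sigma>2d$; this range omits Chen's
example. By another method, Anghel and Chindea exclude them whenever
$\sigma>d$, and obtain \eqref{eq:main} with a very small positive
constant in place of $c(Y,H)$
\cite[Theorem 4.1 and Corollary 2.3]{AC2}. They leave open whether
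$(\sigma-d)/8$ is a valid constant throughout this range
\cite[Section 1.2]{AC2}. Theorem~\ref{thm:main} and
Remark~\ref{rem:all-modules} show that it is.
\end{remark}

\subsection*{Outline of the proof}
A filtration of $M$ with torsion-free associated graded module defines
a torsion-free sheaf $V$ on $Y$. Comparing the graded pieces of degrees
$n$ and $2n$ gives
\[
 \chi(V)\geq-\dim_\C H^2_\mm(M)
\]
for every such filtration, whatever the slopes of $V$ may be. We can
therefore choose a filtration that minimizes the integer $\chi(V)$.
Elementary transformations cannot lower this minimum, and that confines
the Harder--Narasimhan slopes of $V$ to an interval of length one.
As in \cite{Chen}, Bogomolov's inequality then gives
$\chi(V)\leq-c(Y,H)\rk M$.

\subsection*{Conventions}
A finite module is a finitely generated one. We write $\len$ for
length, which agrees with $\dim_\C$ for the modules that occur, and
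$T(n)=T\otimes\OO_Y(nH)$ for a sheaf $T$ on $Y$. Over a Noetherian
normal domain, a finite module is reflexive if and only if it is
torsion-free and satisfies Serre's condition $S_2$
\cite[Tag 0AVB]{Stacks}.

\section{The completed cone and its reflexive modules}\label{sec:cone}

Fix three general sections $x,y,z\in B_1$. They have no common zero,
and since $H$ is ample they define a finite morphism $g:Y\to\PP^2$ of
degree $d$. Hence $B=\bigoplus_{n\geq0}H^0(\PP^2,(g_*\OO_Y)(n))$ is a
finite module of rank $d$ over the polynomial ring $S=\C[x,y,z]$.
If its generators have degree at most $k$, then
$B_{\geq n+k}\subset(x,y,z)^nB\subset\bb^n\subset B_{\geq n}$.
It follows that
\[
 R=\prod_{n\geq0}B_n=B\otimes_SA,\qquad\text{where }A=\C[[x,y,z]].
\]
Thus $R$ is a complete local ring of dimension three, finite of rank
$d$ over $A$. The ring $B$ is a normal domain, because it is the ring
of functions on a smooth connected variety, the total space of
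$\OO_Y(-H)$. The completion of an excellent normal local ring is normal
\cite[Tag 0C23]{Stacks}, so $R$ is a normal domain too.

The next lemma is a case of the classical colength bound for
generalized Cohen--Macaulay modules \cite{CST}. We include a proof.

\begin{lemma}[Colength of parameters]\label{lem:colength}
Let $M$ be a finite reflexive $R$-module of rank $r>0$. Then
$H^2_\mm(M)$ has finite length, and for all $n\geq1$,
\[
 \len\bigl(M/(x,y^n,z^n)M\bigr)\leq rdn^2+\len\bigl(H^2_\mm(M)\bigr).
\]
\end{lemma}

\begin{proof}
The module $M$ is torsion-free and $S_2$ over $R$. The same holds over
$A$, since the extension is finite and, by going down, preserves
heights of primes. By the Auslander--Buchsbaum formula, $M$ is free at
every nonmaximal prime of $A$ and has a resolution
\[
 0\longrightarrow A^{a}\xrightarrow{\ \varphi\ }A^{a+rd}
  \longrightarrow M\longrightarrow0.
\]
Let $E=H^3_{(x,y,z)}(A)$, the injective hull of $\C$ over $A$.
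The long exact sequence of local cohomology gives
\[
 H^2_\mm(M)=\ker(\varphi\otimes E)=\Hom_A\bigl(\Ext^1_A(M,A),E\bigr).
\]
This has finite length, as $\Ext^1_A(M,A)$ is finite and supported at
the maximal ideal.

The ring $\bar A=A/(x,y^n,z^n)$ has length $n^2$ and a one-dimensional
socle, so it embeds in $E$. Hence $\ker(\varphi\otimes\bar A)$ embeds
in $H^2_\mm(M)$. Now take lengths in the exact sequence
\[
 0\longrightarrow\ker(\varphi\otimes\bar A)\longrightarrow\bar A^{a}
 \longrightarrow\bar A^{a+rd}\longrightarrow M/(x,y^n,z^n)M
 \longrightarrow0.\qedhere
\]
\end{proof}

\section{Filtrations and elementary transformations}\label{sec:filtrations}

Fix a finite reflexive $R$-module $M$ of rank $r>0$. The ideals
$R_{\geq n}=\prod_{k\geq n}B_k$, with $R_{\geq n}=R$ for $n\leq0$,
filter $R$ with associated graded ring $B$. Call a decreasing chain
$F=(F_n)_{n\in\Z}$ of submodules of $M$ an \emph{admissible filtration}
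if
\begin{enumerate}
\item $F_n=M$ for $n\ll0$, and $R_{\geq k}F_n\subset F_{n+k}$ for all
$n$ and all $k\geq0$;
\item the graded $B$-module $G=\gr_FM=\bigoplus_nF_n/F_{n+1}$ is finite
and torsion-free of rank $r$.
\end{enumerate}
Let $V_F=\widetilde G$ be the associated sheaf on $Y=\Proj B$. It is
torsion-free of rank $r$.

Although $B$ need not be generated in degree one, the charts given by
the degree-one elements $x,y,z$ cover $Y$, so a shift of the grading
corresponds to a twist by $H$. Serre's theorems, applied to $G$ as a
finite $S$-module, give
\begin{equation}\label{eq:serre}
 G_n=H^0(Y,V_F(n)),\qquad \dim_\C G_n=\chi(V_F(n))\qquad(n\gg0).
\end{equation}

\begin{lemma}\label{lem:existence}
The module $M$ has an admissible filtration.
\end{lemma}

\begin{proof}
Embed $M$ in $R^{\oplus r}$, and choose $0\neq f\in R$ with
$fR^{\oplus r}\subset M$. Put $F_n=M\cap(R_{\geq n})^{\oplus r}$.
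If $f^*$ is the lowest nonzero homogeneous part of $f$, then
$f^*B^{\oplus r}\subset\gr_FM\subset B^{\oplus r}$. So $\gr_FM$ is
finite and torsion-free of rank $r$.
\end{proof}

\begin{lemma}[Elementary transformation]\label{lem:transformation}
Let $F$ be admissible, and let $0\to W\to V_F\to Q\to0$ be an exact
sequence of torsion-free coherent sheaves, where $W$ or $Q$ may be
zero. There are admissible filtrations $F'$ and $F''$ with
\[
 \chi(V_{F'})=\chi(W)+\chi(Q(1)),\qquad
 \chi(V_{F''})=\chi(W(-1))+\chi(Q).
\]
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the natural map
$G=\gr_FM\to\bigoplus_nH^0(Y,Q(n))$. The target is a torsion-free
$B$-module, so both $N$ and $G/N$ are torsion-free. By
\eqref{eq:serre}, $N_n=H^0(Y,W(n))$ for $n\gg0$. Thus the sheaves of
$N$ and $G/N$ are $W$ and $Q$.

Let $F'_n\subset F_n$ be the preimage of $N_n\subset F_n/F_{n+1}$.
Condition (1) holds for $F'$, because $F'_n\supset F_{n+1}$ and $N$ is
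a graded submodule. The inclusions
$F'_{n+1}\subset F_{n+1}\subset F'_n$ give an exact sequence of graded
$B$-modules
\[
 0\longrightarrow(G/N)(1)\longrightarrow\gr_{F'}M
  \longrightarrow N\longrightarrow0.
\]
Hence $F'$ is admissible, and $V_{F'}$ is an extension of $W$ by
$Q(1)$. Finally set $F''_n=F'_{n-1}$, so that $V_{F''}=V_{F'}(-1)$.
\end{proof}

\section{A lower bound for the Euler characteristic}\label{sec:count}

The following count is the step that connects the sheaf $V_F$ with the
local cohomology of $M$.

\begin{proposition}[Length count]\label{prop:count}
Every admissible filtration $F$ of $M$ satisfies
\[
 \chi(V_F)\geq-\len\bigl(H^2_\mm(M)\bigr).
\]
\end{proposition}

\begin{proof}
Put $G=\gr_FM$, $P(n)=\chi(V_F(n))$, and $C_n=M/(xM+F_{n+1})$.
As $x$ is a nonzerodivisor on $G$, an element
$u\in F_k\setminus F_{k+1}$ has $xu\notin F_{k+2}$. So
\[
 0\longrightarrow M/F_n\xrightarrow{\ x\ }M/F_{n+1}
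  \longrightarrow C_n\longrightarrow0
\]
is an exact sequence of modules of finite length, and
$\len(C_n)=\dim_\C G_n=P(n)$ for $n\gg0$.

Both $y^n$ and $z^n$ multiply $F_{n+1}$ into $F_{2n+1}$, so they define
a map
\[
 C_n\oplus C_n\longrightarrow C_{2n},\qquad
 (u,v)\longmapsto y^nu+z^nv.
\]
Its cokernel is a quotient of $M/(x,y^n,z^n)M$.
By Lemma~\ref{lem:colength},
\[
 P(2n)-2P(n)\leq rdn^2+\len\bigl(H^2_\mm(M)\bigr)\qquad(n\gg0).
\]
The polynomial $P$ is quadratic with leading coefficient $rd/2$, so the
left side equals $rdn^2-P(0)$. Since $P(0)=\chi(V_F)$, the proposition
follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For a torsion-free coherent sheaf $T$ of rank $q>0$ on $Y$, put
\[
 \nu(T)=\frac{c_1(T)}{q}-\frac{K_Y}{2},\qquad
 s(T)=\frac{\nu(T)\cdot H}{d},\qquad
 \Delta(T)=2q\,c_2(T)-(q-1)c_1(T)^2.
\]
Thus $s(T)$ is the usual $H$-slope, translated and rescaled by a
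positive constant. In this notation the Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
 \frac{\chi(T)}{q}
 =\frac{\nu(T)^2}{2}-\frac{\sigma}{8}-\frac{\Delta(T)}{2q^2}.
\end{equation}
A twist by $\pm H$ adds $\pm H$ to $\nu$ and leaves $\Delta$ unchanged.
Therefore
\begin{equation}\label{eq:twist}
 \chi(T(\pm1))-\chi(T)=qd\left(\tfrac12\pm s(T)\right).
\end{equation}
We use three classical facts.
\begin{itemize}
\item \emph{Harder--Narasimhan filtration.} A nonzero torsion-free
sheaf has a finite filtration whose factors are torsion-free and
slope-semistable, with decreasing slopes \cite[Theorem 1.6.7]{HL}.
\item \emph{Bogomolov's inequality.} If $T$ is torsion-free and
slope-semistable, then $\Delta(T)\geq0$ \cite[Theorem 3.4.1]{HL}.
\item \emph{Hodge index theorem.} Every rational divisor class $\nu$
satisfies $\nu^2\leq(\nu\cdot H)^2/d$
\cite[Chapter V, Theorem 1.9]{Hartshorne}.
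\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $R$ and the finiteness of $\len(H^2_\mm(M))$ were
proved in Section~\ref{sec:cone}. By Lemma~\ref{lem:existence} and
Proposition~\ref{prop:count}, the integers $\chi(V_F)$, for $F$
admissible, form a nonempty set that is bounded below. Choose $F$
attaining the minimum. Let
\[
 0=V_0\subset V_1\subset\dots\subset V_k=V_F
\]
be the Harder--Narasimhan filtration, with factors $T_i=V_i/V_{i-1}$.

Apply Lemma~\ref{lem:transformation} twice, once with $W=T_1$ and once
with $Q=T_k$. Minimality gives $\chi(T_1(-1))\geq\chi(T_1)$ and
$\chi(T_k(1))\geq\chi(T_k)$. By \eqref{eq:twist},
\[
 \tfrac12\geq s(T_1)\geq\dots\geq s(T_k)\geq-\tfrac12.
\]
For every $i$, the Hodge index theorem now gives
$\nu(T_i)^2\leq d\,s(T_i)^2\leq d/4$, and Bogomolov's inequality gives
$\Delta(T_i)\geq0$. Hence $\chi(T_i)\leq\frac18(d-\sigma)\rk T_i$ by
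\eqref{eq:RR}. Summing over $i$ and using
Proposition~\ref{prop:count}, we obtain
\[
 \len\bigl(H^2_\mm(M)\bigr)\geq-\chi(V_F)\geq\frac{\sigma-d}{8}\rk M.
\]
This is \eqref{eq:main}.

A small Cohen--Macaulay module over the normal local domain $R$ is
torsion-free and $S_2$, hence reflexive of positive rank. Its second
local cohomology vanishes, since its depth is three. By
\eqref{eq:main}, such a module can exist only if $c(Y,H)\leq0$.
\end{proof}

\begin{remark}[Arbitrary finite modules]\label{rem:all-modules}
If infinite length is allowed, \eqref{eq:main} holds for every finite
$R$-module $M$, by the reduction used in \cite[Corollary 2.3]{AC2}.
Indeed, the map $M\to M^{\vee\vee}$ has kernel of dimension at most two
and cokernel of dimension at most one. So the two modules have the same
rank, and $H^2_\mm(M)\to H^2_\mm(M^{\vee\vee})$ is onto.
\end{remark}

\section{The six-line surfaces}\label{sec:example}

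This section recalls known examples and is not needed for
Theorem~\ref{thm:main}. The surfaces are due to Hirzebruch
\cite{Hirzebruch} and the polarization to Anghel
\cite[Remark 4.2 and Corollary 4.3]{An}. We describe the polarization
as a root of an anticanonical class, as in \cite{OAI}; see
\cite[Section 8]{Survey}.

Let $Z$ be the blow-up of $\PP^2$ at four general points, so that
$-K_Z$ is ample and $K_Z^2=5$. Let $D$ be the sum of the four
exceptional curves $e_i$ and the strict transforms $l_{ij}$ of the six
lines joining the points. It has fifteen nodes, three on each
component. Let $\pi:Y\to Z$ be the normalization of $Z$ in the field
generated by the $n$th roots of the ratios of the six linear forms.
By \cite[Section 2]{Hirzebruch}, $Y$ is smooth, and $\pi$ has degree
$n^5$, is \'etale off $D$, has ramification index $n$ along each
component of $D$, and has $n^3$ points over each node.

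For an ordering $(i,j,k,m)$ of the four points, the divisor
\[
 \Pi=l_{ij}+e_j+l_{jk}+e_k+l_{km}
\]
is anticanonical. Put $H=\frac1n\pi^*\Pi$, an ample integral divisor.

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Two choices of $\Pi$ differ by the divisor of a unit on $Z\setminus D$,
and every such unit has an $n$th root in $\C(Y)$. So all choices give
linearly equivalent divisors $H$. The displayed $\Pi$ avoids the nodes
$e_i\cap l_{ik}$ and $l_{ik}\cap l_{jm}$. By symmetry, every node is
avoided by some $\Pi$, and hence so is every point of $Z$. Thus $H$ is
globally generated.

The divisor $D-\Pi$ belongs to the ordering $(k,i,m,j)$, so
$\frac1n\pi^*D\sim2H$. The ramification formula gives
$K_Y\sim-nH+2(n-1)H=(n-2)H$, and $d=n^5K_Z^2/n^2=5n^3$.
The complement of $D$, the smooth part of $D$, and the set of nodes
have topological Euler characteristics $2$, $-10$, and $15$. Hence
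$c_2(Y)=2n^5-10n^4+15n^3$. Noether's formula yields
\[
 \sigma=\frac{K_Y^2-2c_2(Y)}{3}=\frac{n^3(n^2-10)}{3},\qquad
 c(Y,H)=\frac{n^3(n^2-25)}{24}.
\]
This is positive for $n\geq6$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Provenance and comparison}\label{sec:provenance}

The plan of moving the slopes into a unit interval and then applying
Riemann--Roch, Bogomolov's inequality, and the Hodge index theorem is
Chen's. The estimate for $\chi(T_i)$ in Section~\ref{sec:proof} is the
computation of \cite[Proposition 4.1]{Chen}, whose graded predecessor
is in \cite{An}. Lemma~\ref{lem:transformation} is the filtered form
of Langton's elementary modification \cite{Langton}. Chen and Sun
\cite{ChenSun} applied such modifications along an exceptional divisor,
and Hada \cite{Hada} formulated them for valuative functions on
modules.

Up to a shift of indices, $\chi(V_F)$ is the second Hilbert coefficient
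$e_2$ of the filtration. Proposition~\ref{prop:count} is thus a version,
with an error term, of Narita's inequality $e_2\geq0$ for
Cohen--Macaulay rings \cite{Narita}. See \cite[Chapter 3]{RV} for
filtered Cohen--Macaulay modules and \cite{Trung} for bounds in almost
maximal depth. None of these results is assumed above.

The contribution of this note is to bring that inequality to bear on
the problem, through a direct count, and to use it twice. First, it
provides a minimizing filtration, so no normalization procedure has to
be shown to terminate. Second, it turns $\chi(V_F)\leq-c(Y,H)\rk M$
into the bound on local cohomology. In \cite{Chen} and \cite{AC1} the
second step requires a regular model of the cone, a Koszul estimate
and Serre duality for the sums $\sum_{j<0}h^0(V(j))$ and
$\sum_{j>0}h^2(V(j))$, and a persistence theorem for cohomology classes
acquiring poles along the exceptional surface. The restrictions on
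$K_Y$ in those papers come from estimating the two sums, which do not
occur here.

\end{document}
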